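# Counting simplices in tangent spaces: a short proof of the Kim–Kim positivity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Kim and I. Kim proved that a ℚ-rank one locally symmetric space covered by a product of ℝ-rank one symmetric spaces has positive simplicial volume. We give a short proof. A winding number count in each tangent space shows that the barycentric hulls of the simplices of a fundamental cycle cover the manifold with weight at least one. A direct computation bounds the volume of these hulls. The proof gives an explicit constant and also works in variable curvature.

## 1. Introduction

Let $M$ be a connected oriented $n$-manifold. A *fundamental cycle* of $M$ is a locally finite real singular $n$-cycle $z=\sum a_\sigma\sigma$ that represents the orientation class in $H_n(M,M\setminus\{x\};\mathbb R)$ for every $x\in M$. The *simplicial volume* $\|M\|\in[0,\infty]$ is the infimum of $\sum|a_\sigma|$ over all fundamental cycles [Gr].

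**Theorem A** (Kim–Kim [KK1]). *Let $M$ be a ℚ-rank one locally symmetric space covered by a product of ℝ-rank one symmetric spaces of noncompact type. Then $\|M\|>0$.*

### Earlier proofs

The case of one factor is due to Thurston and Gromov [Th, Gr]. Löh and Sauer [LöS] treated spaces with amenable cusp groups, such as Hilbert modular varieties. They used Gromov's equivalence theorem, a proportionality principle, and positivity for closed manifolds. Their result was reproved with bounded cohomology in [BKK] and extended with multicomplexes in [KKu]. The later paper [KK2] covers most ℚ-rank one spaces by higher rank Jacobian estimates, but its general theorem excludes the factors $\mathbb H^2$ and $\mathbb H^3$.

The most direct proof of all of Theorem A that I know is the original one, on which [BKK, Theorem 1.4] also builds. Starting from the description of the cusps by reduction theory, it has four steps:

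1. Extend geodesic straightening to locally finite chains.
2. Construct a locally finite chain homotopy from straightening to the identity.
3. Bound the volumes of geodesic simplices in the product, using the theorem of Inoue and Yano [IY] in the factors.
4. Evaluate the volume form on an infinite straightened cycle, using the relative de Rham theorem, cutoff functions and a double limit.

### What is new

We replace steps 1, 2 and 4 by one pointwise inequality, (3) below. It is proved with finite chains in a vector space. No chain in $M$ or its universal cover is straightened, and no cohomology is used.

Step 3 then becomes a bound on the measure of a *set*, instead of an integral over a parametrised simplex. There are no multiplicities to control, so products are handled by an inclusion of sets. We prove the bound for one factor in full, so [IY] is not needed either.

Write $p:X\to M$ for the universal covering and $\Gamma$ for its deck group. We use only the following property of the ends of $M$.

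> **(C)** Every point of $M$ has a compact neighbourhood $K$ such that each connected component of $X\setminus p^{-1}(K)$ is convex.

Let $\Delta^m=\{(t_0,\dots,t_m): t_j\ge0,\ \sum t_j=1\}$ and put
$$v_m=\int_{\Delta^m}\frac{dt_1\cdots dt_m}{\sqrt{t_0t_1\cdots t_m}}=\tfrac12\operatorname{vol}(S^m).$$
The second equality follows from the substitution $t_j=a_j^2$.

**Theorem B.** *Let $X=X_1\times\dots\times X_k$, where each $X_i$ is a complete simply connected Riemannian manifold of dimension $n_i\ge2$ and sectional curvature at most $-1$. Let $M=\Gamma\backslash X$ be an oriented Riemannian $n$-manifold satisfying* (C). *Then*
$$\operatorname{vol}(M)\le C\,\|M\|,\qquad C=\prod_{i=1}^k\binom{n+1}{n_i+1}v_{n_i}.$$

**Theorem B implies Theorem A.** Multiply the metric by a constant so that every factor has curvature at most $-1$. We use the classical description of the cusps, which is also the starting point of [KK1].

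> **Reduction theory** ([Bo, §17], [Le]; see [GR] in real rank one). A ℚ-rank one locally symmetric space $M$ has an exhaustion by compact sets $K$ for which $X\setminus p^{-1}(K)$ is a union of pairwise disjoint open horoballs.

Horoballs are convex, so (C) holds. Hence $\|M\|\ge\operatorname{vol}(M)/C>0$. ∎

The proof of Theorem B uses only textbook geometry and topology. Several of its ideas are borrowed. Comparing $\|M\|$ with the volume of a simplex is due to Gromov and Thurston, and the use of convexity of the cusps comes from [KK1]. Riemannian centres of mass go back to Cartan; see [Ka]. The computation in Lemma 2 is a version, for finitely many interior points, of the barycentre estimate of Besson, Courtois and Gallot [BCG], which Lafont and Schmidt [LaS] applied to simplices.

## 2. Barycentric hulls

Let $Y$ be a Hadamard manifold, that is, a complete simply connected manifold of nonpositive curvature. For $y\in Y$, the map $\log_y=\exp_y^{-1}:Y\to T_yY$ is a diffeomorphism. The *barycentric hull* of a set $S\subset Y$ is
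$$Z(S)=\{y\in Y:\ 0\in\operatorname{conv}(\log_yS)\},$$
where $\operatorname{conv}$ is the ordinary convex hull in the vector space $T_yY$. The construction commutes with isometries, and $Z(S)$ is closed when $S$ is finite.

**Lemma 1.** *If $S$ lies in a closed convex set $B\subset Y$, then $Z(S)\subset B$.*

*Proof.* Suppose that a convex combination $\sum t_j\log_yx_j$ with $x_j\in S$ vanishes. Then $y$ is a critical point of the strictly convex function $\sum t_j\,d(x_j,\cdot)^2$, so it is the unique minimum point. The nearest point projection to $B$ is 1-Lipschitz and fixes each $x_j$ [BH, II.2.4]. It therefore does not increase this function, so it fixes $y$. ∎

**Lemma 2.** *Suppose that $Y$ has dimension $m\ge2$ and curvature at most $-1$. Then for any $x_0,\dots,x_m\in Y$, the set $Z=Z(\{x_0,\dots,x_m\})$ has volume at most $v_m$.*

*Proof.* If $m=2$, Lemma 1 places $Z$ in a solid geodesic triangle, possibly degenerate. By Gauss–Bonnet its area is at most $\pi<v_2$. Now assume $m\ge3$.

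*Parametrising $Z$.* Let $g$ be the metric and $r_j=d(x_j,\cdot)$. The Hessian comparison theorem says that $\operatorname{Hess}r_j\ge\coth r_j\,(g-dr_j^2)$ away from $x_j$. Hence the smooth function $\cosh r_j$ satisfies $\operatorname{Hess}\cosh r_j\ge(\cosh r_j)\,g$ everywhere. For $\phi_j=\ln\cosh r_j$ we obtain
$$\operatorname{Hess}\phi_j\ge g-d\phi_j^2,\qquad |\nabla\phi_j|=\tanh r_j<1. \tag{1}$$
So for $t\in\Delta^m$, the proper function $\sum t_j\phi_j\geq 0$ has positive definite Hessian. It has a unique critical point $s(t)$, which is smooth in $t$ by the implicit function theorem. Since $\nabla\phi_j(y)$ is a negative multiple of $\log_yx_j$, we have $Z=s(\Delta^m)$.

*The Jacobian of $s$.* Use $t_1,\dots,t_m$ as coordinates, and fix an interior point $t$. In an orthonormal basis at $s(t)$, put
$$u_j=\nabla\phi_j,\qquad H=\sum t_j\operatorname{Hess}\phi_j,\qquad Q=\sum t_j\,u_ju_j^{\mathsf T}.$$
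By (1), $\operatorname{tr}Q<1$ and $H\ge I-Q>0$. Differentiating the identity $\sum t_j\nabla\phi_j(s(t))=0$ gives $H\,\partial s/\partial t_j=u_0-u_j$. Thus
$$|\operatorname{Jac}s|=\frac{|\det W|}{\det H},\qquad\text{where } W=\begin{pmatrix}1&\cdots&1\\u_0&\cdots&u_m\end{pmatrix}.$$
Because $\sum t_j=1$ and $\sum t_ju_j=0$,
$$W\operatorname{diag}(t_0,\dots,t_m)\,W^{\mathsf T}=\begin{pmatrix}1&0\\0&Q\end{pmatrix},\qquad\text{so}\quad t_0\cdots t_m\,(\det W)^2=\det Q.$$

*The estimate.* Let $\lambda_i\ge0$, for $i\in\mathbb Z/m$, be the eigenvalues of $Q$. Since $m\ge3$ and $\sum\lambda_i<1$,
$$\lambda_i\le1-\lambda_{i+1}-\lambda_{i+2}\le(1-\lambda_{i+1})(1-\lambda_{i+2}).$$
Multiplying over $i$ gives $\det Q\le\det(I-Q)^2\le(\det H)^2$. Hence $|\operatorname{Jac}s|\le(t_0\cdots t_m)^{-1/2}$, and
$$\operatorname{vol}Z\le\int_{\Delta^m}|\operatorname{Jac}s|\le v_m.\qquad∎$$

Now let $X$ be as in Theorem B, and let $F\subset X$ have at most $n+1$ points. Write $F_i$ for its projection to $X_i$. The map $\log_y$ is computed factor by factor, so
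$$Z(F)\subset Z(F_1)\times\dots\times Z(F_k).$$
By Carathéodory's theorem in the tangent spaces of $X_i$, the set $Z(F_i)$ is a union of at most $\binom{n+1}{n_i+1}$ hulls of $n_i+1$ points, with repetitions allowed. Lemma 2 therefore gives
$$\operatorname{vol}Z(F)\le C. \tag{2}$$

## 3. A count in Euclidean space

Let $n\ge2$. The *winding number* of a finite real $(n-1)$-cycle in $\mathbb R^n$ about a point $v$ outside its image is its class in $H_{n-1}(\mathbb R^n\setminus\{v\};\mathbb R)=\mathbb R$. It is locally constant in $v$.

For a singular simplex $\tau$ in $\mathbb R^n$, let $\bar\tau$ be the affine simplex with the same ordered vertices. Extend this notation linearly to finite chains.

**Lemma 3.** *Let $w=\sum a_\tau\tau$ be a fundamental cycle of $\mathbb R^n$ in which only finitely many simplices satisfy $0\in\operatorname{conv}(\operatorname{im}\tau)$. Then*
$$\sum_{\tau:\ 0\in\operatorname{im}\bar\tau}|a_\tau|\ge1.$$

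*Proof.* Let $c$ be the part of $w$ formed by these finitely many simplices. The omitted simplices miss $0$, so $c$ represents the orientation class at $0$. That is, $\partial c$ has winding number $1$ about $0$.

Each simplex of $\partial c=-\partial(w-c)$ is a face of an omitted simplex, so the convex hull of its image misses $0$. The straight line homotopy from $\partial c$ to $\partial\bar c$, which is compatible with faces, therefore avoids $0$. Hence $\partial\bar c$ also has winding number $1$ about $0$.

A simplex $\bar\tau$ that misses $0$ contributes nothing to this number. So the cycle
$$\sum_{\tau:\ 0\in\operatorname{im}\bar\tau}a_\tau\,\partial\bar\tau$$
has winding number $1$ about $0$, and hence about every point $v$ near $0$. Choose such a $v$ outside all faces of these finitely many affine simplices. Each $\partial\bar\tau$ has winding number $0$ or $\pm1$ about $v$, and the inequality follows. ∎

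## 4. Proof of Theorem B

Let $z=\sum a_\sigma\sigma$ be a fundamental cycle of $M$. Choose a lift $\tilde\sigma$ of each $\sigma$, and let $F_\sigma\subset X$ be its set of vertices. The sum of all lifts,
$$\tilde z=\sum_\sigma\sum_{\gamma\in\Gamma}a_\sigma\,\gamma\tilde\sigma,$$
is a fundamental cycle of $X$, because $p$ is an orientation preserving covering.

Fix $y\in X$. We claim that $y\in Z(\operatorname{im}\gamma\tilde\sigma)$ for only finitely many pairs $(\sigma,\gamma)$. Let $K$ be a neighbourhood of $p(y)$ as in (C).

- If $\sigma$ misses $K$, each lift of $\sigma$ lies in one component of $X\setminus p^{-1}(K)$. The closure of this component is convex and misses $y$. By Lemma 1, no such pair occurs.
- Only finitely many $\sigma$ meet $K$. For each of them, $\tilde\sigma$ lies in a closed ball $B$, and $Z(\operatorname{im}\gamma\tilde\sigma)\subset\gamma B$ by Lemma 1. Only finitely many of the balls $\gamma B$ contain $y$.

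This proves the claim. By the definition of $Z$, the claim says that Lemma 3 applies to the fundamental cycle $(\log_y)_*\tilde z$ of $T_yX\cong\mathbb R^n$. The affine simplex with vertices $\log_y(\gamma F_\sigma)$ contains $0$ exactly when $y\in\gamma Z(F_\sigma)$. Therefore
$$\sum_\sigma|a_\sigma|\sum_{\gamma\in\Gamma}\mathbf 1_{\gamma Z(F_\sigma)}(y)\ \ge\ 1\qquad\text{for every }y\in X. \tag{3}$$

Integrate (3) over a Borel fundamental domain for $\Gamma$. The sums are countable and all terms are nonnegative, so by (2),
$$\operatorname{vol}(M)\le\sum_\sigma|a_\sigma|\operatorname{vol}Z(F_\sigma)\le C\sum_\sigma|a_\sigma|.$$
Taking the infimum over $z$ proves Theorem B, and with it Theorem A. ∎

## 5. Remarks

**Finite covers and reducible lattices.** The inequality of Theorem B descends from a $d$-sheeted cover $M'\to M$, since $\operatorname{vol}(M')=d\operatorname{vol}(M)$ and lifting cycles gives $\|M'\|\le d\|M\|$. It also holds for nonorientable $M$, with the usual convention that $\|M\|$ is half the simplicial volume of the orientation cover.

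A reducible space in Theorem A is finitely covered by $M_1\times N$, where $M_1$ is irreducible of ℚ-rank one and $N$ is closed. Property (C) passes from $M_1$ to $M_1\times N$ on replacing $K$ by $K\times N$. So reduction theory is needed only for irreducible lattices. By [GR], $M_1$ may also be a nonarithmetic finite volume space of real rank one.

**The applications in [KK1].** The constant $C$ is bounded in terms of $n$ alone. Gromov [Gr] proved that $\|N\|\le(n-1)^n\,n!\operatorname{vol}(N)$ for every complete oriented $n$-manifold $N$ with $\operatorname{Ric}\ge-(n-1)$. A proper continuous map $f:N\to M$ satisfies $|\deg f|\,\|M\|\le\|N\|$. For $M$ as in Theorem B, this gives
$$|\deg f|\operatorname{vol}(M)\le C\,(n-1)^n\,n!\operatorname{vol}(N).$$
This is the degree theorem of [KK1]. Taking $f$ to be the identity shows that $M$ has positive minimal volume.

## References

- [BCG] G. Besson, G. Courtois, S. Gallot, *Entropies et rigidités des espaces localement symétriques de courbure strictement négative*, Geom. Funct. Anal. 5 (1995), 731–799.
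- [Bo] A. Borel, *Introduction aux groupes arithmétiques*, Hermann, 1969.
- [BH] M. Bridson, A. Haefliger, *Metric spaces of non-positive curvature*, Springer, 1999.
- [BKK] M. Bucher, I. Kim, S. Kim, *Proportionality principle for the simplicial volume of families of ℚ-rank 1 locally symmetric spaces*, arXiv:1209.4697.
- [GR] H. Garland, M. S. Raghunathan, *Fundamental domains for lattices in (ℝ-)rank 1 semisimple Lie groups*, Ann. of Math. 92 (1970), 279–326.
- [Gr] M. Gromov, *Volume and bounded cohomology*, Publ. Math. IHÉS 56 (1982), 5–99.
- [IY] H. Inoue, K. Yano, *The Gromov invariant of negatively curved manifolds*, Topology 21 (1982), 83–89.
- [Ka] H. Karcher, *Riemannian center of mass and mollifier smoothing*, Comm. Pure Appl. Math. 30 (1977), 509–541.
- [KK1] S. Kim, I. Kim, *Simplicial volume of ℚ-rank one locally symmetric manifolds covered by the product of ℝ-rank one symmetric spaces*, arXiv:1104.4628.
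- [KK2] S. Kim, I. Kim, *Simplicial volume, barycenter method, and bounded cohomology*, arXiv:1503.02381.
- [KKu] S. Kim, T. Kuessner, *Simplicial volume of compact manifolds with amenable boundary*, arXiv:1205.1375.
- [LaS] J.-F. Lafont, B. Schmidt, *Simplicial volume of closed locally symmetric spaces of non-compact type*, Acta Math. 197 (2006), 129–143.
- [Le] E. Leuzinger, *An exhaustion of locally symmetric spaces by compact submanifolds with corners*, Invent. Math. 121 (1995), 389–410.
- [LöS] C. Löh, R. Sauer, *Simplicial volume of Hilbert modular varieties*, Comment. Math. Helv. 84 (2009), 457–470.
- [Th] W. Thurston, *The geometry and topology of three-manifolds*, Princeton lecture notes, 1978–1980, Chapter 6.
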